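# Eigenvectors and bundles on elliptic fibrations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Donagi's spectral construction describes regularized principal $G$-bundles on an elliptic fibration $X\to S$ by a cameral cover of $S$, a map from the cover to the moduli of torus bundles on the fibers, and a torus bundle on the cover with a twisted Weyl symmetry. In this note we give a short proof that the construction is an equivalence, for any reductive $G$ and any cameral cover, reduced or not. The twisted symmetry comes from one formula for an eigenvector of a $2\times2$ matrix, and the regular centralizers are computed from their Lie algebras. The only substantial inputs are classical theorems of Kostant and Solomon on invariant polynomials.

## 1. Introduction

A heterotic compactification on an elliptically fibered Calabi–Yau manifold involves a principal bundle, and the comparison with F-theory calls for a description of its moduli. Donagi [1] gave such a description for any elliptic fibration $X\to S$ with a section. It concerns *regularized* $G$-bundles, whose structure group has been reduced along the fibers to centralizers of regular elements. His theorem says that such a bundle is equivalent to its *spectral data*: a cover $\tilde S\to S$ with an action of the Weyl group $W$, an equivariant map $v$ from $\tilde S$ to the moduli of $T$-bundles on the fibers, and a $T$-bundle on $\tilde S$ which is equivariant in a twisted sense. The bundles with given $\tilde S$ and $v$, if there are any, are then parametrized by a translate of a generalized Prym variety. Our aim is a short and complete proof, including the abelianization of Higgs bundles which [1] quotes from [2].

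The mechanism can be seen for $G=SL(2)$. Let $x\ne0$ be a traceless matrix and $l$ an eigenvector with eigenvalue $\mu$. Complete $l$ to a basis $l,l'$ of determinant $1$. Then
$$s(l)=(x-\mu)\,l'$$
is a non-zero eigenvector with eigenvalue $-\mu$, independent of the choice of $l'$. The operation $s$ is an involution, and it makes just as good sense when $\mu=0$. So once a generator $x$ of the centralizer is chosen, the Weyl group acts on the eigenvectors in the ordinary sense. Rescaling $x$ rescales $s$, and this accounts for the whole twist.

For general $G$ we use this formula once for each simple root. The Coxeter relations need no calculation, because all the operators preserve a section of the eigenvector bundle supplied by Kostant's normal form. It remains to identify the regular centralizer with the symmetry group of the eigenvector bundle. The two Lie algebras have the same basis, the gradients of the invariant polynomials, by a theorem of Kostant on one side and of Solomon on the other. The comparison map is therefore étale, and its bijectivity can be checked on points. The passage from $S$ to $X$ is the see-saw principle.

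Section 2 treats the abelian side, section 3 treats Higgs bundles on $S$, and section 4 states and proves the theorem.

The argument in [1] is an outline, expanded somewhat in [3]. A complete proof was given by Donagi and Gaitsgory [4, Theorem 18.5], who also corrected the Prym by a finite isogeny. Remark 1 below shows that a correction is needed. From [4] we take the group $T_{\tilde S}$, the markings $\beta$, and the plan of comparing two gerbes. That proof goes through the geometry of the universal cameral cover $\overline{G/T}\to\overline{G/N}$, and its authors single out the determination of the twist as the hardest part.

The description of the regular centralizers is also found in Knop [5] and Ngô [6, §2.4], and we borrow the smoothness argument of [6]. Ngô's proof, the shortest we know, discards a subset of codimension two, reduces to the groups of semisimple rank one, and obtains the Lie algebra as a corollary. It does not treat the twist. We go the other way, from the Lie algebra to the group, splitting each fiber into a diagonalizable and a unipotent part as in [3]. Our operators are a form of the quasi-classical Gelfand–Graev action on $T^*(G/U)$. The idea that Kostant's slice makes this action manifest is due to Ginzburg and Kazhdan [7]; see also [8]. The functions $\alpha(h)$ by which we untwist play the role of the $a$-data of Langlands and Shelstad [9]. Our contribution is a proof assembled from these ideas which needs no geometry of $\overline{G/N}$, no extension across codimension two, no case analysis, and no universal family of $G$-bundles on the elliptic curves.

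## 2. Torus bundles on cameral covers

Schemes are of finite type over $\mathbf C$, and "locally" refers to the étale topology. Formulas are meant for scheme-valued points, except when we work in a fiber. Let $G$ be connected reductive of rank $r$, with maximal torus $T$, character lattice $\Lambda$, Weyl group $W=N/T$, and opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Gothic letters denote Lie algebras. Recall that $\mathfrak t\to\mathfrak t/W$ is finite and flat. Every element of $\mathfrak t$ has a $W$-translate whose stabilizer is generated by the reflections in a set $I$ of simple roots, and the roots vanishing on this translate are the conjugates of the elements of $I$ under the stabilizer.

A *cameral cover* is a finite morphism $p:\tilde S\to S$, with an action of $W$ over $S$, which locally has a *coordinate*. By this we mean an equivariant map $h:\tilde S\to\mathfrak t$ identifying $\tilde S$ with the pullback of $\mathfrak t\to\mathfrak t/W$ by some $f:S\to\mathfrak t/W$. The map $f$ is determined by $h$. We will see in section 3 that this agrees with the definition in [1]. For a root $\alpha$, let $D_\alpha\subset\tilde S$ be the fixed scheme of the reflection $s_\alpha$. Its equation is $\alpha(h)=0$. It need not be a divisor, and $\tilde S$ need not be reduced.

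A *marked bundle* is a $T$-bundle $L\to\tilde S$ with a lift of the $W$-action such that $w(lt)=w(l)w(t)$, together with functions $\beta_\alpha:L|_{D_\alpha}\to\mathbf G_m$, one for each root, satisfying
$$\beta_\alpha(lt)=\alpha(t)^{-1}\beta_\alpha(l),\qquad \beta_{w\alpha}(wl)=\beta_\alpha(l),\qquad s_\alpha(l)=l\,\alpha^\vee(\beta_\alpha(l)).\tag{2.1}$$
For simply connected $G$ the coroots are injective, so the action determines the $\beta_\alpha$. The trivial marked bundle is $\tilde S\times T$, with the diagonal action and $\beta_\alpha=\alpha^{-1}$.

Call a section $q$ of $L$ *normalized* if it is equivariant and $\beta_\alpha(q)=1$ on every $D_\alpha$. This is the same as an isomorphism with the trivial marked bundle. The automorphisms of any marked bundle are given by the normalized sections of the trivial one:
$$T_{\tilde S}=\{\,t:\tilde S\to T\ \text{equivariant},\ \ \alpha(t)|_{D_\alpha}=1\ \text{for all }\alpha\,\}.$$
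These notions make sense after any base change $S'\to S$.

**(A)** *The normalized sections of a marked bundle $L$ are represented by a smooth $S$-scheme $Q$. For a closed point $\tilde s$ over $s$, the set*
$$F=\{\,l\in L_{\tilde s}\ :\ \beta_\alpha(l)=1\text{ whenever }\tilde s\in D_\alpha\,\}$$
*is non-empty, and evaluation $Q_s\to F$ is surjective, with affine spaces as fibers.*

Weil restriction along a finite flat map preserves smoothness of affine morphisms, and so does passage to the fixed points of a finite group in characteristic zero [10, §§2–3]. The equivariant sections therefore form a smooth $S$-scheme. For such a section, (2.1) gives $\alpha^\vee(\beta_\alpha(q))=1$. Hence $\beta_\alpha(q)^2=1$, and $\beta_\alpha(q)$ is a locally constant sign. Since $D_\alpha$ is finite over $S$, requiring the sign to be $+1$ is an open condition. This gives $Q$.

For the rest, translate $\tilde s$ so that its stabilizer $W_0$ is generated by the reflections in a set $I$ of simple roots. These roots are linearly independent, so some $l\in L_{\tilde s}$ has $\beta_\alpha(l)=1$ for all $\alpha\in I$. By (2.1), any such $l$ is fixed by $W_0$, and therefore lies in $F$.

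Let $(A,\mathfrak m)$ be the local ring of the fiber $\tilde S_s$ at $\tilde s$. An equivariant section over $\tilde S_s$ is the same as a $W_0$-equivariant section over $\operatorname{Spec}A$. Through the exponential, the sections over $\operatorname{Spec}A$ with a given value $l\in F$ form an affine space under $\mathfrak t\otimes\mathfrak m$. The finite group $W_0$ acts on it by affine maps, so its fixed points form a non-empty affine subspace. These sections are normalized, because the signs can be read at the closed point. This proves (A).

In particular $T_{\tilde S}$ is a smooth group scheme, and $Q\to S$ has local sections. So marked bundles are locally trivial on $S$, and they are the same thing as $T_{\tilde S}$-torsors.

We come to the twist. The $s_\alpha$-anti-invariant functions on $\tilde S$ form a free module over the $s_\alpha$-invariant ones, with generator $\alpha(h)$, since this is true on $\mathfrak t$. For a second coordinate $h'$ we therefore have
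$$\alpha(h')=\epsilon_\alpha\,\alpha(h)$$
with a unique $s_\alpha$-invariant unit $\epsilon_\alpha$. A *twisted bundle* is a $T$-bundle $L$ on $\tilde S$ together with a marked structure $(w^h,\beta^h)$ over the domain of each local coordinate $h$. These structures are to be compatible with restriction and to satisfy, for simple $\alpha$,
$$s_\alpha^{h'}(l)=s_\alpha^h(l)\,\alpha^\vee(\epsilon_\alpha),\qquad \beta_\alpha^{h'}=\epsilon_\alpha\,\beta_\alpha^h.\tag{2.2}$$
Where one coordinate is defined, its structure determines all the others, and an isomorphism which respects it respects them all.

This is the twisted equivariance of [2] and [4], written in coordinates. The translation, which we will not need for the proof, is as follows. Let $\mathcal O(-D_\alpha)$ be the line bundle with local generators $\alpha(h)$ and transition functions $\epsilon_\alpha$. The first rule in (2.2) says that
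$$n_\alpha(l)=s_\alpha^h(l)\,\alpha^\vee(\alpha(h))^{-1}$$
is a globally defined lift of $s_\alpha$, from $L$ to $L\otimes\alpha^\vee(\mathcal O(D_\alpha))$. So the class $\ell:\Lambda\to\operatorname{Pic}\tilde S$ of $L$ satisfies
$$\ell(s_\alpha\lambda)=s_\alpha^*\,\ell(\lambda)+\langle\lambda,\alpha^\vee\rangle\,[\mathcal O(D_\alpha)],$$
which is the twist along the ramification.

Since $s_\alpha$ changes the sign of $\alpha(h)$, the relation $(s_\alpha^h)^2=1$ becomes $n_\alpha^2=\alpha^\vee(-1)$. Along a reduced word for $w$, the products of the $n_\alpha$ and of the $s_\alpha^h$ differ by $\prod\gamma^\vee(\gamma(h))$, taken over the roots $\gamma>0$ with $w\gamma<0$. This factor does not depend on the word, so the braid relations for the two families are equivalent. Together with $n_\alpha tn_\alpha^{-1}=s_\alpha(t)$, these are Tits' defining relations for $N$ over $T$ [11]. The actions $w^h$ thus amount to one twisted action of $N$ extending that of $T$, which is the shift by the class of $N$.

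## 3. Eigenvectors of Higgs bundles

Let $\chi=(\chi_1,\dots,\chi_r):\mathfrak g\to\mathfrak t/W$ be given by the basic invariant polynomials. Let $\nabla_j:\mathfrak g\to\mathfrak g$ be the gradient of $\chi_j$ for a non-degenerate invariant form; it is $G$-equivariant. For each simple root fix the usual homomorphism $\varphi_\alpha:SL(2)\to G$, with root vector $e_\alpha$, and put $e=\sum e_\alpha$. We use three classical facts.

* (Kostant [12].) An element $x$ is regular if and only if the $\nabla_j(x)$ are linearly independent. They are then a basis of its centralizer, which is abelian. Regular elements with the same image under $\chi$ are conjugate.
* (Kostant [12], [13, Theorem 1.2].) There is a section $\kappa:\mathfrak t/W\to e+\mathfrak b^-$ of $\chi$, with regular values, such that $(k,f)\mapsto k\cdot\kappa(f)$ is an isomorphism $U^-\times\mathfrak t/W\to e+\mathfrak b^-$.
* (Solomon [14].) The restrictions of the $\nabla_j$ to $\mathfrak t$ are a basis, over $\mathbf C[\mathfrak t]^W$, of the $W$-equivariant polynomial maps $\mathfrak t\to\mathfrak t$.

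It follows that $(g,f)\mapsto g\cdot\kappa(f)$ maps $G\times\mathfrak t/W$ onto $\mathfrak g_{\rm reg}$. This map is smooth, because the orbits have codimension $r$ and $\chi\kappa=\mathrm{id}$. So the centralizer of $\kappa$ is smooth over $\mathfrak t/W$, and any family $x$ of regular elements is locally conjugate to $\kappa(\chi(x))$. We also note that
$$\nabla_j(y+\mathfrak u)\subset\nabla_j(y)+\mathfrak u\qquad\text{for }y\in\mathfrak t.\tag{3.1}$$
Indeed, by equivariance $\nabla_j$ preserves $\mathfrak t$, and (3.1) holds on the $B$-conjugates of $\mathfrak t$, which are dense in $\mathfrak b$.

A *Higgs bundle* on $S$ is a $G$-bundle $P$ with an abelian subbundle $\mathbf c\subset\operatorname{ad}P$ of rank $r$, each fiber of which contains a regular element. For reduced $S$ this is a section of the bundle $\overline{P/N}$ of regular centralizers in [1]. Locally $\mathbf c$ has an everywhere regular section $x$. Any such section can locally be put in *normal form*: $P$ is trivial and $x=\kappa(f)$, with $f=\chi(x)$. Then $\ker\operatorname{ad}x$ is a rank $r$ subbundle with basis $\nabla_j(x)$, and so it equals $\mathbf c$. The centralizer $\mathcal C\subset\operatorname{Ad}P$ of $\mathbf c$ is therefore the centralizer of $x$. It is smooth over $S$, with Lie algebra $\mathbf c$.

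For a frame $g\in P$ and a section $y$ of $\operatorname{ad}P$, write $g^{-1}y\in\mathfrak g$ for the value of $y$ in that frame. Put
$$\tilde S=\{\,gB\in P/B\ :\ g^{-1}\mathbf c\subset\mathfrak b\,\},\qquad L=\{\,gU\in P/U\ :\ gB\in\tilde S\,\}.$$
Thus $L$ is a $T$-bundle on $\tilde S$, the bundle of eigenvectors. A section $y$ of $\mathbf c$ has an eigenvalue map $\bar y:\tilde S\to\mathfrak t$, sending $gB$ to $g^{-1}y$ modulo $\mathfrak u$.

**(B)** *There is a unique $W$-action on $\tilde S$ over $S$ for which all the maps $\bar y$ are equivariant, and it makes $\tilde S$ a cameral cover. The map $y\mapsto\bar y$ is an isomorphism $\mathbf c\to(p_*\mathcal O_{\tilde S}\otimes\mathfrak t)^W$, under which regular sections correspond to coordinates.*

Take a regular section $x$ in normal form. By (3.1), the single condition $g^{-1}x\in\mathfrak b$ defines $\tilde S$ as a scheme. Write a closed point of $\tilde S$ as $kwB$, with $k\in U^-$. Then $k^{-1}x$ lies both in $e+\mathfrak b^-$ and in $w\mathfrak b$. So $w\mathfrak b$ contains every $e_\alpha$, and $w=1$. Hence $\tilde S$ lies in the big cell. It is the scheme of those $k\in U^-$ for which $k^{-1}x$ lies in $(e+\mathfrak b^-)\cap\mathfrak b=e+\mathfrak t$, that is,
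$$k^{-1}\kappa(f)=e+h,\qquad h=\bar x.\tag{3.2}$$
By Kostant's second theorem, $h$ identifies this scheme with $S\times_{\mathfrak t/W}\mathfrak t$.

Give $\tilde S$ the resulting $W$-action. By (3.1), the basis $\nabla_j(x)$ of $\mathbf c$ is sent to the maps $\nabla_j(h)$. These are a basis of $(p_*\mathcal O_{\tilde S}\otimes\mathfrak t)^W$ by Solomon's theorem, since taking invariants commutes with base change. The action is unique because $h$ embeds $\tilde S$ in $S\times\mathfrak t$, so the local actions glue.

We have seen that a regular section gives a coordinate. Conversely, suppose $\bar y$ is a coordinate. By equivariance the $\nabla_j(y)$ commute with $x$, so they lie in $\mathbf c$. Their images $\nabla_j(\bar y)$ are a basis, again by Solomon's theorem. So the $\nabla_j(y)$ are everywhere independent, and $y$ is regular. This proves (B).

Apply this to the tautological Higgs bundle on $\overline{G/N}$, and to the centralizer of $\kappa$ on $\mathfrak t/W$. We find that each of the covers $\overline{G/T}\to\overline{G/N}$ and $\mathfrak t\to\mathfrak t/W$ is locally a pullback of the other. Our cameral covers are therefore those of [1].

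We now make $L$ into a twisted bundle. Let $h=\bar x$ be a local coordinate and $\alpha$ a simple root. Let $B_\alpha$ be the parabolic subgroup generated by $B$ and $\varphi_\alpha(SL(2))$, and $U'$ its unipotent radical. Its Lie algebra is $\mathfrak{sl}_2\oplus\ker\alpha\oplus\mathfrak u'$, and $B_\alpha$ acts on the quotient $\mathfrak{sl}_2$. For $gU\in L$, the image of $g^{-1}x$ in this quotient is
$$\begin{pmatrix}a/2&b\\0&-a/2\end{pmatrix},\qquad a=\alpha(h).\tag{3.3}$$
This matrix vanishes nowhere: the property depends only on $gB$, and $b=1$ for the frame $k$ of (3.2). So we can locally choose $m\in SL(2)$ with first column $(b,-a)$. We define
$$s_\alpha^h(gU)=g\,\varphi_\alpha(m)\,U,\qquad\qquad\beta_\alpha^h(gU)=b\quad\text{over }D_\alpha.\tag{3.4}$$

These formulas are independent of the choices. The matrix $m$ is unique up to an upper unipotent factor on the right. Multiplying $g$ by an element of $U'$ does not change (3.3), and $\varphi_\alpha(m)$ normalizes $U'$. Multiplying $g$ by $\varphi_\alpha\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ changes the column to $(b+za,-a)$, which that same matrix carries back to $(b,-a)$.

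The column $(b,-a)$ is an eigenvector of (3.3) with eigenvalue $-a/2$, and $\varphi_\alpha(m)$ fixes $\ker\alpha$. So in the new frame $x$ lies in $s_\alpha(h)+\mathfrak u$. Thus $s_\alpha^h$ maps $L$ to itself and covers $s_\alpha$. Replacing $g$ by $gt$ changes the column to $(\alpha(t)^{-1}b,-a)$, and conjugating the new matrix by $t$ turns this column into $\alpha(t)^{-1}(b,-a)$. Hence
$$s_\alpha^h(lt)=s_\alpha^h(l)\,\alpha^\vee(\alpha(t))^{-1}t=s_\alpha^h(l)\,s_\alpha(t),\qquad\beta_\alpha^h(lt)=\alpha(t)^{-1}\beta_\alpha^h(l).$$

Now put $x$ in normal form, and consider the section $kU$ of $L$ given by (3.2). Here $b=1$, so we may take $m=\left(\begin{smallmatrix}1&0\\-a&1\end{smallmatrix}\right)$, and $k\varphi_\alpha(m)$ is again in $U^-$. Thus every $s_\alpha^h$ preserves this section, and every $\beta_\alpha^h$ equals $1$ on it. In the resulting trivialization of $L$, the formulas (3.4) are those of the trivial marked bundle. They therefore extend to a marked structure on $L$, and since the extension is unique, it exists wherever $h$ is defined.

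Finally let $h'=\bar x'$ be another coordinate. Since $x$ and $x'$ commute, $ab'=a'b$. So the matrix (3.3) for $x'$ is $\epsilon$ times the matrix for $x$, for a unique function $\epsilon$. This relation is unchanged when $g$ is multiplied by an element of $B_\alpha$, in particular by $\varphi_\alpha(m)$. Hence $\epsilon$ is an $s_\alpha$-invariant function on $\tilde S$, and so $\epsilon=\epsilon_\alpha$. Multiplying the column $(b,-a)$ by $\epsilon_\alpha$ gives exactly (2.2). So $L$ is a twisted bundle.

**(C)** *Fix a cameral cover $\tilde S\to S$. Then $(P,\mathbf c)\mapsto L$ is an equivalence from Higgs bundles whose cameral cover is identified with $\tilde S$ to twisted bundles on $\tilde S$. The action of $\mathcal C$ on $L$ gives an isomorphism $\rho:\mathcal C\to T_{\tilde S}$.*

Objects and isomorphisms on both sides glue, so we may assume that $\tilde S$ has a coordinate $h$, lying over $f$. By (B), each Higgs bundle with this cover has a unique section $x$ of $\mathbf c$ with $\bar x=h$. It is regular, with $\chi(x)=f$. The isomorphisms of Higgs bundles which induce the identity on $\tilde S$ are exactly the $G$-bundle isomorphisms matching these sections. So the normal form $(S\times G,\kappa(f))$ provides one object, every object is locally isomorphic to it, and the automorphism group of an object is its $\mathcal C$. On the other side, (A) shows that any two twisted bundles are locally isomorphic, with automorphism group $T_{\tilde S}$. It therefore suffices to prove that $\rho$ is an isomorphism.

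The value of $\rho(c)$ at $gB$ is the image in $T$ of $g^{-1}cg\in B$. So the differential of $\rho$ is the isomorphism $y\mapsto\bar y$ of (B). Both group schemes are smooth, hence $\rho$ is étale, and we need only show that it is bijective on closed points.

Fix $\tilde s$ over $s$, and let $Z\subset T$ be the common kernel of the roots which vanish on $h(\tilde s)$. Represent $\tilde s$ by a frame in which the semisimple part of $x$ is $h(\tilde s)$. In this frame $x$ lies in the centralizer of $h(\tilde s)$, on which $Z$ acts trivially, so $Z\subset\mathcal C_s\subset B$. Consider
$$\mathcal C_s\xrightarrow{\ \rho\ }(T_{\tilde S})_s\xrightarrow{\ \text{value at }\tilde s\ }Z.$$
The composite is the restriction of $B\to T$, so it is onto. The kernel of the second map is connected by (A), so it lies in the image of the étale homomorphism $\rho$. Thus $\rho$ is onto. Its kernel is a finite subgroup of $U$, hence trivial. This proves (C).

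## 4. Reconstruction from spectral data

Let $\pi:X\to S$ be an elliptic fibration with a section $\sigma$. We use only that $\pi$ is proper with $\pi_*\mathcal O_X=\mathcal O_S$, so that its fibers are connected. Singular fibers of any kind are allowed. Let $\operatorname{Pic}(X/S)$ be the functor $S'\mapsto\operatorname{Pic}(X\times_SS')/\operatorname{Pic}(S')$.

A *regularized $G$-bundle* consists of a Higgs bundle $(P_S,\mathbf c)$ on $S$ and a $\pi^*\mathcal C$-torsor $P^{\mathcal C}$ on $X$, trivialized along $\sigma$. Its underlying $G$-bundle is $P=P^{\mathcal C}\times^{\mathcal C}\pi^*P_S$, and the trivialization is what identifies $P_S$ with $\sigma^*P$. *Spectral data* consist of:

(1) a cameral cover $\tilde S\to S$;

(2) a $W$-equivariant $S$-morphism $v:\tilde S\to\operatorname{Hom}(\Lambda,\operatorname{Pic}(X/S))$ with $v(\alpha)=0$ on $D_\alpha$ for each root $\alpha$;

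(3) a twisted bundle $L$ on $\tilde S$.

For simply connected $G$, the setting of [1], the vanishing in (2) is automatic. Choose $\lambda\in\Lambda$ with $\langle\lambda,\alpha^\vee\rangle=1$; on $D_\alpha$, equivariance gives $v(\alpha)=v(\lambda)-v(s_\alpha\lambda)=0$.

A regularized bundle has data (1) and (3) by section 3. The homomorphism $\mathcal C\to B\to T$ over $\tilde S$ turns $P^{\mathcal C}$ into a $T$-bundle $M$ on $\tilde X=X\times_S\tilde S$, and $v$ is the class of $M$. These are the constructions of [1].

**Theorem.** *Passing to spectral data is an equivalence between the groupoid of regularized $G$-bundles on $X$ and the groupoid of triples $(\tilde S,v,L)$.*

By (C), the pair $(\tilde S,L)$ is equivalent to the Higgs bundle $(P_S,\mathbf c)$, and $\pi^*\mathcal C=T_{\tilde X}$. By (A), applied to the cover $\tilde X\to X$, the torsor $P^{\mathcal C}$ is equivalent to a marked bundle $M$ on $\tilde X$ with a normalized section $q$ along $\sigma$. The class $v$ of $M$ is then equivariant, and $\beta_\alpha$ shows that $v(\alpha)=0$ on $D_\alpha$. We must see that every $v$ as in (2) comes from such a pair $(M,q)$, unique up to unique isomorphism.

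Since $\tilde S$ is flat over $S$, all functions on $\tilde X$ come from $\tilde S$. So $v$ is represented by a $T$-bundle $M$ with a section $q$ along $\sigma$, and this pair is unique up to unique isomorphism. As $v$ is equivariant, each $w\in W$ has exactly one lift to $M$ which preserves $q$ and satisfies $w(lt)=w(l)w(t)$. By uniqueness these lifts form an action.

It remains to find the marking. Let $Y\subset\tilde X$ be the inverse image of $D_\alpha$. Since $v(\alpha)=0$ on $D_\alpha$, there is a function $\beta_\alpha:M|_Y\to\mathbf G_m$ with $\beta_\alpha(lt)=\alpha(t)^{-1}\beta_\alpha(l)$ and $\beta_\alpha(q)=1$. Then
$$s_\alpha(l)=l\,\alpha^\vee(\beta_\alpha(l))\,\delta$$
for a map $\delta:Y\to T$ which equals $1$ along $\sigma$. The fibers of $\pi$ are proper and connected, so $\delta=1$ at every closed point. Hence $\delta=\exp\xi$, where $\xi$ is a $\mathfrak t$-valued function with nilpotent coordinates. The relation $s_\alpha^2=1$ gives $s_\alpha\xi=-\xi$. So $\xi$ is a multiple of the coroot, and $\delta$ can be absorbed into $\beta_\alpha$.

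The first and third identities of (2.1) now hold. They determine $\beta_\alpha$ up to a locally constant sign on $Y$, and the condition $\beta_\alpha(q)=1$ fixes the sign. This uniqueness gives the second identity, and the theorem is proved.

In [1] the torsor $P^{\mathcal C}$ is taken to have degree zero on the fibers, meaning that the line bundles induced from it through $\mathcal C\to B\to T$ lie in $\operatorname{Pic}^0$. This is precisely the condition that $v$ take values in $\mathcal M^T_{X/S}=\operatorname{Hom}(\Lambda,\operatorname{Pic}^0(X/S))$, so the theorem restricts to the equivalence stated there.

The parametrization by Pryms follows. By the theorem and (A), *the isomorphism classes of regularized bundles with given $\tilde S$ and $v$ form, if there are any, a torsor under $H^1(S,T_{\tilde S})$, and this torsor does not depend on $v$.* Forgetting the marked structure gives a homomorphism to the distinguished Prym of [1],
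$$\theta:H^1(S,T_{\tilde S})\longrightarrow\operatorname{Prym}(\tilde S/S)=\operatorname{Hom}_W(\Lambda,\operatorname{Pic}\tilde S),$$
and the classes $\ell$ of our bundles fill out one translate of its image.

*For projective $S$, the kernel and cokernel of $\theta$ are finite.* Indeed, the group $\Gamma$ of maps $\tilde S\to T$ is then the product of a torus and a vector group. So $H^1(W,\Gamma)$, which classifies the $W$-actions on the trivial bundle, is finite. Each action has finitely many markings, since they differ by signs. This bounds the kernel.

For the cokernel, the norm $t\mapsto\prod_w w\circ t\circ w^{-1}$ maps $p_*T$ into $T_{\tilde S}$, as one sees by pairing $w$ with $s_\alpha w$. Every $T$-bundle on $\tilde S$ is trivial locally on $S$, so taking norms of transition functions shows that the image of $\theta$ contains $|W|\cdot\operatorname{Prym}(\tilde S/S)$. This subgroup has finite index, because the Prym is an extension of a finitely generated group by a connected commutative algebraic group. When $\tilde S$ is non-singular, that connected group is an abelian subvariety of $\operatorname{Hom}(\Lambda,\operatorname{Pic}^0\tilde S)$.

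**Remark 1.** In (3) the equivariant structure has to be part of the data, as it is in [4]. The class $\ell$ alone does not always determine the bundle, even for $G=SL(4)$. Let $S$ be a smooth projective curve with a connected étale $S_4$-cover $\tilde S$, and put $\bar S=\tilde S/S_3$. Choose a line bundle on $\bar S$ whose direct image $V$ has trivial determinant. Let $\eta$ be the line bundle of order two on $S$ defined by the sign character. Then $V$ and $V\otimes\eta$ are $SL(4)$-Higgs bundles with cameral cover $\tilde S$. They have the same $\ell$, since $\eta$ becomes trivial on $\tilde S$. They are not isomorphic as Higgs bundles, since $\eta$ remains non-trivial on $\bar S$, and $\bar S$ has no non-trivial automorphism over $S$. Their pullbacks to $X$ are distinct regularized bundles with the same $\tilde S$, $v$ and $\ell$.

**Remark 2.** The proof gives a formula for the bundle. Over the domain of a coordinate $h$, lying over $f:S\to\mathfrak t/W$, the product of $M$ with the pullback of $L$ is a marked bundle on $\tilde X$. Its normalized sections form a torsor $Q$ on $X$. Through $\rho$, the structure group of $Q$ is the centralizer $\mathcal C\subset S\times G$ of $\kappa(f)$, and
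$$P=Q\times^{\mathcal C}G.$$
No non-singularity of the cover is required, and the formula holds even where $\kappa(f)$ is nilpotent.
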